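\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sig}{\mathbb{GT}}
\newcommand{\G}{\mathscr{G}_t}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\sqbinom}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}

\begin{document}

\title[Hall-Littlewood polynomials, boundaries, and minorization]{Hall-Littlewood polynomials, boundaries, and Doeblin minorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Van Peski's theorem that the extreme coherent systems on the Hall-Littlewood deformation of the Gelfand-Tsetlin graph are indexed by infinite integer signatures and are given by an explicit product formula. The classification follows from a uniform lower bound on one cotransition probability, and the product formula from a two-state Markov chain. The only facts about symmetric functions which we use are the branching rule and the principal specialization of a non-skew Hall-Littlewood polynomial.
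\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hall-Littlewood branching graph.}

Fix $t\in(0,1)$. Let $\Sig_n$ be the set of \emph{signatures} $\lambda=(\lambda_1\geq\cdots\geq\lambda_n)\in\Z^n$, and $\Sig_\infty$ the set of infinite weakly decreasing integer sequences. Each $\lambda\in\Sig_n$ indexes a Hall-Littlewood Laurent polynomial
\[
P_\lambda(x_1,\ldots,x_n)=\prod_{x\in\Z}\frac{(1-t)^{m_x(\lambda)}}{(t;t)_{m_x(\lambda)}}\sum_{\sigma\in S_n}\sigma\Bigg(x_1^{\lambda_1}\cdots x_n^{\lambda_n}\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Bigg),
\]
where $m_x(\lambda)$ is the number of parts equal to $x$ and $(a;t)_k=(1-a)(1-at)\cdots(1-at^{k-1})$. The skew polynomials are the coefficients in the expansion
\begin{equation}\label{eq:skew}
P_\kappa(x_1,\ldots,x_N)=\sum_{\lambda\in\Sig_n}P_{\kappa/\lambda}(x_{n+1},\ldots,x_N)\,P_\lambda(x_1,\ldots,x_n),\qquad \kappa\in\Sig_N.
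\end{equation}

The graph $\G$ has levels $\Sig_1,\Sig_2,\ldots$, joined by the \emph{cotransition probabilities}
\begin{equation}\label{eq:links}
L^{n+1}_n(\kappa,\lambda):=P_{\kappa/\lambda}(t^n)\,\frac{P_\lambda(1,\ldots,t^{n-1})}{P_\kappa(1,\ldots,t^n)},\qquad \kappa\in\Sig_{n+1},\ \lambda\in\Sig_n,
\end{equation}
which form stochastic matrices. A \emph{coherent system} is a sequence $M=(M_n)_{n\geq1}$ of probability measures on the levels such that $M_{n+1}L^{n+1}_n=M_n$ for all $n$. The \emph{boundary} $\partial\G$ is the set of extreme points of the convex set of coherent systems.

\subsection{The boundary theorem.}

Questions of this kind go back to the classification of characters of $U(\infty)$ \cite{Voi,VK}, which corresponds to Schur polynomials evaluated at $1,\ldots,1$. When the variables form a geometric progression, the boundary is instead parametrized by infinite signatures. This was shown by Gorin \cite{Gor} for Schur polynomials, by Cuenca \cite{Cue} for Macdonald polynomials with $t$ a positive integer power of $q$, and by Olshanski \cite{Ols21} for all $q,t\in(0,1)$. The Hall-Littlewood case $q=0$ is due to Van Peski \cite{VP}, who also found a closed formula for the extreme measures and used it to recover results of Bufetov-Qiu \cite{BQ} on infinite $p$-adic matrices. Our purpose is to reprove his theorem.

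For a finite or infinite signature $\nu$ write $\nu'_x=\#\{i:\nu_i\geq x\}$, which may equal $\infty$. We use the $t$-binomial coefficients
\[
\sqbinom{a}{b}_t=\frac{(t^{a-b+1};t)_b}{(t;t)_b}\qquad(0\leq b\leq a\leq\infty,\ b<\infty),
\]
taken to be $0$ if $a<b$, and the conventions $t^\infty=0$, $\infty\cdot0=0$ and $0^0=1$.

\begin{thm}[{\cite[Theorem 1.1]{VP}}]\label{thm:main}
Let $t\in(0,1)$. For $\mu\in\Sig_\infty$ and $\lambda\in\Sig_n$ set
\begin{equation}\label{eq:M}
M^\mu_n(\lambda):=(t;t)_n\prod_{x\in\Z}t^{(\mu'_x-\lambda'_x)(n-\lambda'_x)}\sqbinom{\mu'_x-\lambda'_{x+1}}{\lambda'_x-\lambda'_{x+1}}_t.
\end{equation}
Then $\mu\mapsto M^\mu=(M^\mu_n)_{n\geq1}$ is a bijection from $\Sig_\infty$ onto $\partial\G$.
\end{thm}

All but finitely many factors in \eqref{eq:M} equal $1$. The proof will also identify the inverse map: a coherent system defines a random path in $\G$, and $\mu$ is the almost sure coordinatewise limit of that path.

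\subsection{Proof methods.}

The proof in \cite{VP}, the only earlier one we know of, uses the Vershik-Kerov ergodic method. It expresses all multi-step cotransition probabilities as products of terminating ${}_3\phi_2$ series, by degenerating formulas for higher spin Hall-Littlewood functions. It then bounds these series, computes their limits by a $q$-hypergeometric summation, and concludes using the approximation theorem of \cite{OO} and the integral representation theorem of \cite{Ols03}.

The proof below needs none of these steps. It rests on two observations.
\begin{enumerate}
\item Going down from any $\kappa\in\Sig_N$ to level $n$, one arrives at $(\kappa_1,\ldots,\kappa_n)$ with probability at least $(t;t)_\infty$. It follows that all coherent systems whose paths converge to a given $\mu$ share a fixed fraction of their mass. Since the same is true after this fraction is removed, there is at most one such system.
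\item The ratio $M^\mu_{n+1}(\kappa)L^{n+1}_n(\kappa,\lambda)/M^\mu_n(\lambda)$ is the probability of a trajectory of a Markov chain with two states. This shows at once that $M^\mu$ has mass $1$, that it is coherent, and that its path converges to $\mu$.
\end{enumerate}

Several ingredients have precedents. The description of the parameter as the limit of a random path is in \cite{Gor}. Uniform lower bounds of the type in (1) appear in \cite{Gor,Cue}, with relatives in \cite{Ols16,VP}. In those works they supplement a separate asymptotic analysis of the cotransition probabilities; our point is that the bound makes this analysis unnecessary. Removing a common part and iterating is Doeblin's argument for Markov chains \cite[Chapter 16]{MT}, and it is also a standard way to pass from a boundary Harnack inequality to uniqueness in potential theory, see e.g.\ \cite{Anc}. Finally, (2) is in the spirit of the vertex model form of the branching rule \cite{Bor} and of Fulman's column-by-column sampling of random partitions \cite{Ful}.

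\subsection{Outline.}

Section \ref{sec:prelim} states the two classical formulas we need, and Section \ref{sec:links} applies them to the cotransition probabilities. Theorem \ref{thm:main} is proved in Section \ref{sec:boundary}. Appendix \ref{sec:appendix}, which is not needed for the theorem, shows that the same argument parametrizes the boundary for Macdonald weights.

\section{Hall-Littlewood polynomials}\label{sec:prelim}

We let $\Sig_0=\{\varnothing\}$ and $P_\varnothing=1$, so that $L^1_0(\kappa,\varnothing)=1$. For $\lambda\in\Sig_n$ put
\[
|\lambda|=\sum_i\lambda_i,\qquad \nn(\lambda)=\sum_i(i-1)\lambda_i,\qquad \sqbinom{n}{\lambda}_t=\frac{(t;t)_n}{\prod_{x\in\Z}(t;t)_{m_x(\lambda)}}.
\]
We call the numbers $\lambda'_x$ the \emph{columns} of $\lambda$, and note that $m_x(\lambda)=\lambda'_x-\lambda'_{x+1}$. If $\kappa$ has at least $n$ parts, then $\kappa_{[n]}:=(\kappa_1,\ldots,\kappa_n)$.

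Signatures $\lambda\in\Sig_n$ and $\kappa\in\Sig_{n+1}$ \emph{interlace}, written $\lambda\prec\kappa$, if $\kappa_i\geq\lambda_i\geq\kappa_{i+1}$ for $1\leq i\leq n$. Equivalently,
\begin{equation}\label{eq:theta}
\theta_x:=\kappa'_x-\lambda'_x\in\{0,1\}\qquad\text{for all }x\in\Z.
\end{equation}
In this case $m_x(\kappa)=m_x(\lambda)+\theta_x-\theta_{x+1}$, and we define
\begin{equation}\label{eq:psi}
\psi_{\kappa/\lambda}:=\prod_{x:\ m_x(\lambda)=m_x(\kappa)+1}(1-t^{m_x(\lambda)})=\prod_{x:\ (\theta_{x+1},\theta_x)=(1,0)}(1-t^{m_x(\lambda)}).
\end{equation}

The next two formulas are \cite[Chapter III, (5.8$'$) and (5.11$'$)]{Mac} and \cite[Chapter III, \S2, Example 1]{Mac}. They are stated there for nonnegative parts, and extend to all signatures because adding $1$ to every part multiplies $P_\lambda$ by $x_1\cdots x_n$.

\begin{prop}[Branching rule]
For $\lambda\in\Sig_n$, $\kappa\in\Sig_{n+k}$ and $n\geq0$,
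\begin{equation}\label{eq:branching}
P_{\kappa/\lambda}(x_1,\ldots,x_k)=\sum_{\lambda=\nu(0)\prec\cdots\prec\nu(k)=\kappa}\ \prod_{j=1}^k\psi_{\nu(j)/\nu(j-1)}\,x_j^{|\nu(j)|-|\nu(j-1)|}.
\end{equation}
When $n=0$ the left side is $P_\kappa(x_1,\ldots,x_k)$.
\end{prop}

\begin{prop}[Principal specialization]
For $\lambda\in\Sig_n$,
\begin{equation}\label{eq:principal}
P_\lambda(u,ut,\ldots,ut^{n-1})=u^{|\lambda|}\,t^{\nn(\lambda)}\sqbinom{n}{\lambda}_t.
\end{equation}
\end{prop}

\section{Two cotransition probabilities}\label{sec:links}

By \eqref{eq:branching}, $L^{n+1}_n(\kappa,\lambda)$ vanishes unless $\lambda\prec\kappa$, and the matrix product $L^N_n:=L^N_{N-1}\cdots L^{n+1}_n$ has entries
\begin{equation}\label{eq:multistep}
L^N_n(\kappa,\lambda)=P_{\kappa/\lambda}(t^n,\ldots,t^{N-1})\,\frac{P_\lambda(1,\ldots,t^{n-1})}{P_\kappa(1,\ldots,t^{N-1})}.
\end{equation}
We need to evaluate \eqref{eq:multistep} only when $N=n+1$ and when $\lambda=\kappa_{[n]}$.

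\begin{lem}\label{lem:onestep}
Let $n\geq0$, let $\lambda\prec\kappa$ with $\lambda\in\Sig_n$, and let $\theta$ be as in \eqref{eq:theta}. Then
\[
\sqbinom{n+1}{\kappa}_t L^{n+1}_n(\kappa,\lambda)=\sqbinom{n}{\lambda}_t\psi_{\kappa/\lambda}\prod_{x\in\Z}t^{\theta_x(n-\lambda'_x)}.
\]
\end{lem}

\begin{proof}
After substituting \eqref{eq:branching} and \eqref{eq:principal} into \eqref{eq:links}, only the power of $t$ remains to be checked. Its exponent is
\[
n(|\kappa|-|\lambda|)+\nn(\lambda)-\nn(\kappa)=\sum_{i=1}^n(n+1-i)(\kappa_i-\lambda_i).
\]
We have $\theta_x=1$ exactly when $\lambda_i<x\leq\kappa_i$ for some $i\leq n$, in which case $\lambda'_x=i-1$, or when $x\leq\kappa_{n+1}$, in which case $\lambda'_x=n$. So the exponent equals $\sum_x\theta_x(n-\lambda'_x)$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $c:=(t;t)_\infty\in(0,1)$. For all $1\leq n<N$ and $\kappa\in\Sig_N$,
\begin{equation}\label{eq:lower}
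L^N_n(\kappa,\kappa_{[n]})\geq c.
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda=\kappa_{[n]}$ and $\rho=(\kappa_{n+1},\ldots,\kappa_N)$. Parts increase weakly along an interlacing chain, so in a chain from $\lambda$ to $\kappa$ the first $n$ parts never change. Deleting them gives a bijection with the chains from $\varnothing$ to $\rho$.

This deletion changes neither the numbers $\theta_x$ of a step nor the multiplicities $m_x$ with $x<\lambda_n$. Also $\theta_{x+1}=0$ for $x\geq\lambda_n$, so only $x<\lambda_n$ contribute to \eqref{eq:psi}. Hence the bijection preserves the weights in \eqref{eq:branching}, and $P_{\kappa/\lambda}=P_\rho$.

Now apply \eqref{eq:principal} to all three polynomials in \eqref{eq:multistep}. The powers of $t$ cancel because $\nn(\kappa)=\nn(\lambda)+\nn(\rho)+n|\rho|$, leaving
\[
L^N_n(\kappa,\lambda)=(t;t)_n\cdot\frac{(t;t)_{N-n}}{(t;t)_N}\cdot\prod_{x\in\Z}\sqbinom{m_x(\lambda)+m_x(\rho)}{m_x(\lambda)}_t.
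\]
The first factor is at least $c$, and all the others are at least $1$.
\end{proof}

\section{The boundary of $\G$}\label{sec:boundary}

We split the proof of Theorem \ref{thm:main} into three statements about limits of random paths. Proposition \ref{prop:exist} shows that $M^\mu$ is a coherent system with limit $\mu$, Proposition \ref{prop:limit} that every extreme system has a limit, and Proposition \ref{prop:unique} that a system is determined by its limit.

\subsection{Random paths.}

By the Kolmogorov extension theorem, a coherent system $M$ determines the law $\Pr_M$ of a random path $X(1)\prec X(2)\prec\cdots$ with
\begin{equation}\label{eq:path}
\Pr\nolimits_M\big(X(1)=\lambda(1),\ldots,X(N)=\lambda(N)\big)=M_N(\lambda(N))\prod_{n=1}^{N-1}L^{n+1}_n(\lambda(n+1),\lambda(n)).
\end{equation}
Here $X(n)$ has law $M_n$, and the map $M\mapsto\Pr_M$ is affine. By interlacing, $X(N)_i$ is weakly increasing in $N$, so it has a limit $X(\infty)_i\in\Z\cup\{+\infty\}$.

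\begin{defi}
A coherent system $M$ \emph{has limit $\mu\in\Sig_\infty$} if $\Pr_M(X(\infty)=\mu)=1$. We denote the set of such systems by $\cC_\mu$.
\end{defi}

We will use two simple properties.
\begin{itemize}
\item[(a)] If $M\in\cC_\mu$ and $M=sM'+(1-s)M''$ with $M',M''$ coherent and $0<s<1$, then $M',M''\in\cC_\mu$. This holds because $M\mapsto\Pr_M$ is affine.
\item[(b)] If $E$ is an event determined by $X(\infty)$ and $\Pr_M(E)>0$, then $\Pr_M(\,\cdot\mid E)=\Pr_{M^E}$ for a coherent system $M^E$. Indeed, by \eqref{eq:path} the conditional law of $X(1),\ldots,X(N-1)$ given $X(N),X(N+1),\ldots$ is the product of cotransition probabilities in \eqref{eq:path}. Since $E$ is determined by $X(N),X(N+1),\ldots$ for every $N$, the conditioned law again has the form \eqref{eq:path}, and so its marginals are coherent.
\end{itemize}

\subsection{The measures $M^\mu$.}

Fix $\mu\in\Sig_\infty$. For $\lambda\in\Sig_n$, write $\lambda\subset\mu$ if $\lambda'_x\leq\mu'_x$ for all $x$, or equivalently if $\lambda_i\leq\mu_i$ for all $i\leq n$. If $\lambda\not\subset\mu$, one of the $t$-binomial coefficients in \eqref{eq:M} vanishes and $M^\mu_n(\lambda)=0$. If $\lambda\subset\mu$, then
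\begin{equation}\label{eq:M2}
M^\mu_n(\lambda)=\sqbinom{n}{\lambda}_t\prod_{x\in\Z}u_x^{\,n-\lambda'_x}\,(tu_x;t)_{m_x},\qquad u_x:=t^{\mu'_x-\lambda'_x}\in[0,1],\quad m_x:=m_x(\lambda).
\end{equation}
This includes the case $n=0$, where $M^\mu_0(\varnothing)=1$.

\begin{prop}\label{prop:exist}
$M^\mu$ is a coherent system with limit $\mu$.
\end{prop}

\begin{proof}
We construct the random path directly, one level at a time.

\emph{The growth rule.} Let $n\geq0$ and $\lambda\in\Sig_n$ with $\lambda\subset\mu$. Set $\theta_x=0$ for $x>\mu_1$. For $x=\mu_1,\mu_1-1,\ldots$ in turn, choose $\theta_x\in\{0,1\}$ with probability $w_x(\theta_{x+1},\theta_x)$, where
\begin{equation}\label{eq:w}
\begin{aligned}
w_x(0,0)&=u_x, & w_x(0,1)&=1-u_x,\\
w_x(1,0)&=\frac{u_x(1-t^{m_x})}{1-u_xt^{m_x}},\qquad & w_x(1,1)&=\frac{1-u_x}{1-u_xt^{m_x}}.
\end{aligned}
\end{equation}
Both rows are nonnegative and sum to $1$.

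By downward induction on $x$, the rule is well defined and $\lambda'_x+\theta_x\leq\mu'_x$. Indeed, the second row is used only when $\theta_{x+1}=1$. In that case $\lambda'_{x+1}<\mu'_{x+1}\leq\mu'_x$, so $u_xt^{m_x}=t^{\mu'_x-\lambda'_{x+1}}<1$. Moreover, if $\lambda'_x=\mu'_x$ then $u_x=1$, which forces $\theta_x=0$.

Since $w_x(1,0)=0$ when $m_x=0$, the sequence $\lambda'_x+\theta_x$ is weakly decreasing in $x$. For all sufficiently negative $x$ we have $m_x=0$ and $u_x\leq t$, so the chain is almost surely absorbed in state $1$. Thus the numbers $\lambda'_x+\theta_x$ are the columns of a random $\kappa\in\Sig_{n+1}$ with $\lambda\prec\kappa\subset\mu$. Each such $\kappa$ occurs with probability
\[
p(\lambda,\kappa)=\prod_{x\in\Z}w_x(\theta_{x+1},\theta_x),
\]
where the factors with $x>\mu_1$ are $w_x(0,0)=1$.

\emph{The one-step identity.} We claim that for $\lambda\prec\kappa\subset\mu$,
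\begin{equation}\label{eq:balance}
M^\mu_{n+1}(\kappa)\,L^{n+1}_n(\kappa,\lambda)=M^\mu_n(\lambda)\,p(\lambda,\kappa).
\end{equation}
Passing from $\lambda$ to $\kappa$ in \eqref{eq:M2} replaces $u_x$ by $u_xt^{-\theta_x}$, the exponent $n-\lambda'_x$ by $n-\lambda'_x+1-\theta_x$, and $m_x$ by $m_x+\theta_x-\theta_{x+1}$. The resulting powers of $t^{-\theta_x}$ cancel the powers of $t$ in Lemma \ref{lem:onestep}, so the left side of \eqref{eq:balance} equals
\[
\sqbinom{n}{\lambda}_t\psi_{\kappa/\lambda}\prod_{x\in\Z}u_x^{\,n-\lambda'_x}\cdot u_x^{1-\theta_x}\,(t^{1-\theta_x}u_x;t)_{m_x+\theta_x-\theta_{x+1}}.
\]
Multiply the part after the dot by the factor of \eqref{eq:psi} at $x$, if there is one. Omitting the subscripts on $u_x$ and $m_x$, we obtain
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(\theta_{x+1},\theta_x) & (0,0) & (0,1) & (1,0) & (1,1)\\ \hline
\text{result} & \ u\,(tu;t)_m\ & \ (u;t)_{m+1}\ & \ u(1-t^m)(tu;t)_{m-1}\ & \ (u;t)_m\
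\end{array}
\]
In each of the four cases this is $(tu;t)_m\,w_x(\theta_{x+1},\theta_x)$. Comparing with \eqref{eq:M2} proves \eqref{eq:balance}.

\emph{The path.} Starting from $\varnothing$, iterate the growth rule to obtain $X(1)\prec X(2)\prec\cdots$. By repeated use of \eqref{eq:balance}, the law of this path satisfies \eqref{eq:path} with $M_N=M^\mu_N$; both sides vanish unless the $\lambda(n)$ interlace and $\lambda(N)\subset\mu$. Summing over $\lambda(1),\ldots,\lambda(N-1)$ shows that $M^\mu_N$ is the law of $X(N)$, so it is a probability measure. Summing over every level except $N-1$ then gives $M^\mu_NL^N_{N-1}=M^\mu_{N-1}$.

Finally, both entries in the second column of \eqref{eq:w} are at least $1-u_x$. So whenever $X(n)'_x<\mu'_x$, this column grows at the next step with conditional probability at least $1-t$. Since it never exceeds $\mu'_x$, almost surely $X(n)'_x\to\mu'_x$ for every $x$. Taking $x=\mu_i$ and using $X(n)\subset\mu$, we find that $X(n)_i=\mu_i$ for all large $n$.
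\end{proof}

\subsection{Classifying the extreme systems.}

The next two propositions use nothing about the cotransition probabilities except that they are supported on interlacing pairs and satisfy \eqref{eq:lower}. Averaging \eqref{eq:lower} over $\kappa$ gives, for any coherent system $M$,
\begin{equation}\label{eq:averaged}
M_n(\lambda)\geq c\,\Pr\nolimits_M\big(X(N)_{[n]}=\lambda\big),\qquad N>n,\ \lambda\in\Sig_n.
\end{equation}

\begin{prop}\label{prop:limit}
Every extreme coherent system has a limit $\mu\in\Sig_\infty$.
\end{prop}

\begin{proof}
Let $M$ be extreme. Take $n=1$ in \eqref{eq:averaged}, sum over $\lambda>a$, and let $N\to\infty$. This gives
\[
c\,\Pr\nolimits_M(X(\infty)_1>a)\leq\sum_{\lambda>a}M_1(\lambda).
\]
The right side tends to $0$ as $a\to\infty$. Hence $X(\infty)_1$ is almost surely finite, and so $X(\infty)\in\Sig_\infty$ almost surely.

If some $X(\infty)_i$ were not almost surely constant, some event $E=\{X(\infty)_i=a\}$ would have probability $s\in(0,1)$. By (b) we would have $M=sM^E+(1-s)M^{E^c}$. The systems $M^E$ and $M^{E^c}$ differ from $M$, since their path laws give $E$ probability $1$ and $0$. This contradicts extremality.
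\end{proof}

\begin{prop}\label{prop:unique}
For each $\mu\in\Sig_\infty$, at most one coherent system has limit $\mu$.
\end{prop}

\begin{proof}
Assume that $\cC_\mu$ is nonempty, and put $R^N_n:=L^N_n(\mu_{[N]},\cdot\,)$ for $N>n$. Let $M\in\cC_\mu$. Almost surely $X(N)_{[n]}=\mu_{[n]}$ for all large $N$, so \eqref{eq:averaged} gives $M_n(\mu_{[n]})\geq c$ for every $n$. By coherence,
\begin{equation}\label{eq:minor}
M_n\geq M_N(\mu_{[N]})\,R^N_n\geq c\,R^N_n\qquad\text{for all }N>n\text{ and all }M\in\cC_\mu.
\end{equation}

By a diagonal argument, fix a subsequence of values of $N$ along which $R^N_n(\lambda)$ converges to a limit $R_n(\lambda)$ for every $n$ and $\lambda$. By \eqref{eq:minor}, the measures $R^N_n$ are dominated by a summable function which does not depend on $N$. The relations $\sum_\lambda R^N_n(\lambda)=1$ and $R^N_{n+1}L^{n+1}_n=R^N_n$ therefore pass to the limit. So $R$ is a coherent system, and $M\geq cR$ for every $M\in\cC_\mu$.

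Consequently each $M\in\cC_\mu$ can be written as
\[
M=cR+(1-c)\widetilde M
\]
with $\widetilde M$ a coherent system, and $\widetilde M\in\cC_\mu$ by (a). Let $\delta\leq1$ be the supremum of $|M_n(\lambda)-M'_n(\lambda)|$ over all $M,M'\in\cC_\mu$ and all $n,\lambda$. Since $M-M'=(1-c)(\widetilde M-\widetilde{M'})$, we have $\delta\leq(1-c)\delta$. Hence $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:exist} and \ref{prop:unique}, $\cC_\mu=\{M^\mu\}$ for every $\mu\in\Sig_\infty$. By (a), each $M^\mu$ is therefore extreme. Different $\mu$ give different systems, because their limits differ. By Proposition \ref{prop:limit}, every extreme system lies in some $\cC_\mu$, and so equals $M^\mu$.
\end{proof}

\appendix

\section{Other weights on the Gelfand-Tsetlin graph}\label{sec:appendix}

If one wants only the parametrization of the boundary, and not a formula for the measures, then \eqref{eq:lower} is enough by itself.

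\begin{prop}\label{prop:general}
Let $L^{n+1}_n$, $n\geq1$, be any stochastic $\Sig_{n+1}\times\Sig_n$ matrices which are supported on interlacing pairs and satisfy \eqref{eq:lower} for some $c\in(0,1)$. Then for each $\mu\in\Sig_\infty$ exactly one coherent system has limit $\mu$, and these systems are exactly the extreme ones.
\end{prop}

\begin{proof}
Properties (a), (b) and Propositions \ref{prop:limit} and \ref{prop:unique} apply without change, so it suffices to show that $\cC_\mu$ is nonempty. Define $R^N_n$ and a subsequential pointwise limit $R_n$ as in the proof of Proposition \ref{prop:unique}. By Fatou's lemma, $R_n$ has mass at most $1$. For $n<K<N$ we have
\[
R^N_n\geq R^N_K(\mu_{[K]})\,R^K_n\geq c\,R^K_n.
\]
Letting $N\to\infty$ gives $R^K_n\leq R_n/c$ for all $K>n$, so dominated convergence again shows that $R$ is a coherent system.

By \eqref{eq:lower}, $R_n(\mu_{[n]})\geq c$ for all $n$. Hence with $\Pr_R$-probability at least $c$ we have $X(n)=\mu_{[n]}$ infinitely often, and on this event $X(\infty)=\mu$. Conditioning on $\{X(\infty)=\mu\}$ as in (b) gives an element of $\cC_\mu$.
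\end{proof}

Now let $q,t\in(0,1)$, and replace the polynomials in \eqref{eq:links} by Macdonald polynomials. By \cite[Chapter VI, \S\S6--7]{Mac}, the branching rule \eqref{eq:branching} holds with
\[
\psi_{\kappa/\lambda}=\prod_{1\leq i\leq j\leq n}\frac{f(q^{\lambda_i-\lambda_j}t^{j-i})\,f(q^{\kappa_i-\kappa_{j+1}}t^{j-i})}{f(q^{\kappa_i-\lambda_j}t^{j-i})\,f(q^{\lambda_i-\kappa_{j+1}}t^{j-i})},\qquad f(u)=\frac{(tu;q)_\infty}{(qu;q)_\infty},
\]
for $\lambda\in\Sig_n$ with $\lambda\prec\kappa$, and the principal specialization is
\[
P_\lambda(1,\ldots,t^{n-1})=t^{\nn(\lambda)}\prod_{1\leq i<j\leq n}\frac{(t^{j-i+1};q)_{\lambda_i-\lambda_j}}{(t^{j-i};q)_{\lambda_i-\lambda_j}}.
\]
When $\lambda_i=\kappa_i$, the factors of $\psi_{\kappa/\lambda}$ with that index $i$ equal $1$. So $P_{\kappa/\kappa_{[n]}}=P_{(\kappa_{n+1},\ldots,\kappa_N)}$ as in Lemma \ref{lem:lower}, and
\[
L^N_n(\kappa,\kappa_{[n]})=\prod_{i\leq n<j\leq N}\frac{(t^{j-i};q)_{\kappa_i-\kappa_j}}{(t^{j-i+1};q)_{\kappa_i-\kappa_j}}\geq\prod_{i\leq n<j\leq N}\frac{(t^{j-i};q)_\infty}{(t^{j-i+1};q)_\infty}\geq\prod_{k\geq1}(t^k;q)_\infty>0,
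\]
where the second inequality comes from telescoping in $j$. Proposition \ref{prop:general} thus identifies the boundary with $\Sig_\infty$. Up to the reflection $\lambda\mapsto(-\lambda_n,\ldots,-\lambda_1)$, this is the parametrization obtained in \cite{Gor,Cue,Ols21} for the ordinary Gelfand-Tsetlin graph. Those papers also characterize the extreme measures through generating functions or moments, which the argument here does not do.

\end{document}
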